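\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\mn{\medskip\noindent}
\newcommand{\Ent}{\operatorname{Ent}}

\newtheorem{Theo}{Theorem}
\newtheorem{Lemma}[Theo]{Lemma}

\begin{document}
\title{The average cost of a binary heap under mixed insertions and deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a binary heap in which insertions of independent random keys and deletions of the minimum are interleaved according to an arbitrary schedule. Suppose that the size of the heap does not linger at multiples of large powers of 2. We show that, on average and up to an error $O(\log\log n)$, a deletion takes $\log_2 n$ exchanges and an insertion takes $(\log_2 n-R)^+$, where $R$ is the rank of the new key. When each operation is independently an insertion with probability $p\geq 1/2$, we find both costs up to a bounded error. An insertion then takes $\frac{1-p}{p}(\log_2 n-\ln\ln n)+O(1)$ exchanges on average.
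\end{abstract}

\section{Introduction}

The binary heap of Williams (1964) is the standard priority queue, and its worst case is easy to analyze. Its average case is harder, because neither insertion nor deletion preserves the uniform distribution on heaps. Porter and Simon (1975) and Doberkat (1982) analyzed a single operation on a uniformly random heap. Bollob\'as and Simon (1985) proved that $n$ successive random insertions take $O(1)$ exchanges each on average; see also Hayward and McDiarmid (1991). Schaffer and Sedgewick (1993) and Bollob\'as, Fenner and Frieze (1996) proved that the $n$ successive deletions of heapsort take $\log_2 n-O(1)$ exchanges each on average. In most uses of a priority queue, however, the two operations are interleaved. What is the average cost then? We know of no earlier answer, even to first order. We will give one for a general interleaving, and a more precise one for a random interleaving.

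Here is the model. The positions $1,2,\dots$ form a binary tree in which the children of $i$ are $2i$ and $2i+1$. A heap of size $n$ has a key at each of the positions $1,\dots,n$, and each key is smaller than the keys of its children. There are two operations.
\begin{itemize}
\item An \emph{insertion} puts a new key at position $n+1$, and exchanges it with its parent for as long as the parent is larger.
\item A \emph{deletion} removes the key at the root. If $n>1$, the key at position $n$, which we call the \emph{sinking key}, is moved to the root. It is then exchanged with its smaller child for as long as that child is smaller than it.
\end{itemize}
A \emph{schedule} is a fixed sequence of $m$ operations that starts from the empty heap and never deletes from an empty heap. The inserted keys are i.i.d. with a continuous distribution, which we take to be uniform on $(0,1)$.

Throughout, $\log$ is to base 2. Let $n_t$ be the size after operation $t$. That operation fills or vacates position $a_t=\max(n_{t-1},n_t)$, whose depth is $\ell_t=\lfloor\log a_t\rfloor$. We denote its number of exchanges by $U_t$ if it is an insertion and by $D_t$ if it is a deletion. For an insertion, let $x_t$ be the new key and let $R_t$ be the number of smaller keys in the heap. Finally, let $v(a)$ be the largest power of 2 that divides $a$, and put
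$$L=2+\max_t \ell_t,\qquad \chi=\frac1m\sum_{t=1}^m v(a_t).$$

\begin{Theo}
For every schedule,
\begin{align}
0\leq E\sum_{\text{insertions }t}\big(U_t-(\ell_t-R_t)^+\big)&\leq m\big(9+\log(\chi L^4)\big),\label{ins}\\
0\leq E\sum_{\text{deletions }t}(\ell_t-D_t)&\leq m\big(9+\log(\chi L^4)\big).\label{del}
\end{align}
\end{Theo}

The quantity $\chi$ is usually small. For $n$ insertions followed by $n$ deletions we have $\chi\leq L$. More generally, take any schedule with maximal size $n$, and precede it by a number of insertions that is uniform on $\{1,\dots,2^{\lceil\log n\rceil}\}$. Then $E\chi=O(\log n)$, so the error in Theorem 1 is $O(\log\log n)$ per operation. (In the unmixed cases, the results cited above have the better error $O(1)$.) We will see in Section 2.4 that $\chi$ cannot be omitted from \eqref{ins}.

The main terms in Theorem 1 do not depend on how the keys are arranged in the heap. Indeed, let $Q_t(x)$ be the number of keys that are at most $x$ at time $t$. It goes up by one with probability $x$ at an insertion, and it goes down by one at a deletion unless it is 0. So $Q_t(x)$ is a reflected walk, and $R_t=Q_{t-1}(x_t)$.

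Now let each operation be, independently, an insertion with probability $p$ and a deletion otherwise. A deletion from the empty heap does nothing, and for it we set $a_t=1$ and $D_t=0$. For $p<1/2$ the heap has bounded mean size, so we take $p\geq1/2$.

\begin{Theo}
Fix $p\in[1/2,1)$ and let $f=(1-p)/p$. Put $\lambda_t=\log t$ if $p>1/2$, and $\lambda_t=\frac12\log t$ if $p=1/2$. Then, as $t\to\infty$,
\begin{align*}
E(U_t\mid t\text{ is an insertion})&=f\lambda_t-f\ln\ln t+O(1),\\
E(D_t\mid t\text{ is a deletion})&=\lambda_t+O(1).
\end{align*}
\end{Theo}

Thus any positive frequency of deletions makes the average insertion logarithmic. The sinking key, on the other hand, still ends a bounded mean distance from the bottom. In particular the bottom-up method of deletion (see Wegener (1993)), which goes down to a leaf and then climbs back, uses $\lambda_t+O(1)$ comparisons on average, against $2\lambda_t+O(1)$ for the usual method.

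We use three ideas from earlier work. The coding argument in Section 2.3 extends the counting argument of Schaffer and Sedgewick (1993). Fixing the times of births and deaths and then using the symmetry of i.i.d. values is how Liggett and Schinazi (2009) study a population in which the least fit type is killed. The walks $Q_t(x)$ and the threshold $f$ appear in a related model of Guiol, Machado and Schinazi (2011).

\section{Proof of Theorem 1}

The lower bounds hold term by term, since a key ends at depth at most $\ell_t$ and has only smaller keys above it. For the upper bounds we first prove a deterministic lemma. We then treat insertions and deletions in turn.

\subsection{Blocks}

For $h\geq1$ let $u_h(t)=\max(1,\lfloor a_t/2^h\rfloor)$. This is the position $h$ levels above $a_t$, or the root if there is none. An \emph{$h$-block} is a maximal interval of operations on which $u_h$ is constant. Let $B_h$ be the number of $h$-blocks. Since $|a_t-a_{t-1}|\leq1$, the value of $u_h$ can change from $t-1$ to $t$ only if $2^h$ divides $a_{t-1}$ or $a_t$. The number of $t$ such that $2^h$ divides $a_t$ is at most $\chi m2^{-h}$, and it is at least 1 if $h\leq L-2$. Hence
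\begin{equation}
B_h\leq 3\chi m2^{-h}\quad\text{for }1\leq h\leq L-2.
\label{blocks}
\end{equation}

Write $c_t(i)$ for the key at position $i$ after operation $t$. Let $\mu_t=c_t(1)$ be the smallest key, with $\mu_t=1$ if the heap is empty. For a deletion $t$, let $\sigma_t$ be the last time $s<t$ at which $\mu_s>\mu_{t-1}$. Operation $\sigma_t+1$ is an insertion, and every deletion in $(\sigma_t,t]$ removes a key that is at most $\mu_{t-1}$. In particular, none of these deletions removes a key that was present at time $\sigma_t$.

Fix an $h$-block $(s_0,s_1]$, and let $u$ be the value of $u_h$ on it. Let $T(u)$ consist of $u$, its ancestors and its descendants. An insertion in the block moves keys only inside $T(u)$. So does a deletion whose sinking key visits $u$.

\begin{Lemma}\label{confine}
If $t$ is a deletion in the block and $\sigma_t\geq s_0$, then its sinking key visits $u$.
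\end{Lemma}

\begin{proof}[Proof of Lemma \ref{confine}]
We may assume that $u>1$. Put $s=\sigma_t$, and suppose that $r$ is the first deletion in $(s,t]$ whose sinking key does not visit $u$. That key comes from a proper descendant of $u$. It is therefore larger than all the keys on the path from the root to $u$, and cannot stop above $u$. So there is a position $w$ on this path, at some depth $i\geq1$, whose sibling $w'$ is chosen instead of it. That is,
\begin{equation}
c_{r-1}(w')<c_{r-1}(w).
\label{sib}
\end{equation}
The operations in $(s,r)$ moved keys only inside $T(u)$, so $c_{r-1}(w')=c_s(w')$. The $i$ keys that were above $w'$ at time $s$ are smaller than $c_s(w')$, and they are still in $T(u)$ at time $r-1$. The key $\mu_{r-1}$, which was inserted after time $s$, is also smaller than $c_s(w')$ and in $T(u)$. There are only $i$ positions above $w$, so one of these $i+1$ keys is in the subtree rooted at $w$. This contradicts \eqref{sib}.
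\end{proof}

For $s_0\leq s\leq s_1$ let
$$\theta_s=\max_{s_0\leq r\leq s}\mu_r.$$
Call a key that is present at time $s$ \emph{low} if it is smaller than $\theta_s$, and \emph{high} otherwise. At time $s_0$ all keys are high. A key does not change its type during the block, because $\theta$ can increase only to the current minimum. The hypothesis of Lemma \ref{confine} says exactly that the deleted key is low. So a key can move out of $T(u)$ to another position only when a high key is deleted, and at such a time there are no low keys. It follows that \emph{all low keys are in $T(u)$}.

\subsection{Insertions}

The key inserted at time $t$ ends at depth $j_t=\ell_t-U_t$. Call the insertion \emph{$h$-bad} if $j_t\leq\ell_t-h<R_t$. Then
\begin{equation}
U_t-(\ell_t-R_t)^+=\min(\ell_t,R_t)-j_t=\#\{h\geq1: t\text{ is $h$-bad}\}.
\label{excess}
\end{equation}
Suppose that $t$ is $h$-bad, and use the notation above for its $h$-block. The depth of $u$ is $d=\ell_t-h$. We have $d\geq1$, since $j_t=0$ implies $R_t=0$. From $j_t\leq d$ we get $x_t<c_{t-1}(u)$, so at most $d$ keys in $T(u)$ are smaller than $x_t$. Since $R_t>d$, some key smaller than $x_t$ is outside $T(u)$, and is therefore high. We have shown that
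\begin{equation}
\text{if $t$ is $h$-bad, then }u>1\text{ and }\theta_{t-1}<x_t<c_{t-1}(u).
\label{bad}
\end{equation}
The next lemma says that this interval is rarely long.

\begin{Lemma}\label{gap}
Fix $h$. For an insertion $t$, let $F_t$ be the event that $u>1$ and $c_{t-1}(u)>\theta_{t-1}+L^{-2}+L^{-1}$, where $u$ and $\theta$ refer to the $h$-block of $t$. Then
$$\sum_{\text{insertions }t}P(F_t)\leq L^4B_h+m/L.$$
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{gap}]
Put $\delta=L^{-2}$ and $\epsilon=L^{-1}$. Take a block with $u>1$, and let $d$ be the depth of $u$. Divide the block into at most $L^2$ intervals, the $i$th of which consists of the operations $t$ with $(i-1)\delta\leq\theta_{t-1}<i\delta$. Fix one such interval and let $J=(i\delta,i\delta+\epsilon]$. Let $S$ be the set of the $d+1$ smallest high keys in $T(u)$, or all of them if there are fewer, and let $V=|S\cap J|$. We follow $V$ through an operation $t$ of the interval.

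(a) If a low key is inserted or deleted, the set of high keys in $T(u)$ does not change, by Lemma \ref{confine}. Neither does $V$.

(b) If a high key is deleted, there are no low keys just before or just after. At both times $S$ is therefore the set of keys on the path from the root to $u$. Each key on this path, other than the deleted one, either stays in place or moves up. The deleted key is $\theta_{t-1}$, which is not in $J$. Hence $V$ does not decrease.

(c) If a high key is inserted, $V$ can decrease only if $\theta_{t-1}<x_t\leq i\delta$, and then by at most 1. If $F_t$ occurs and $x_t\in J$, then $V$ increases by 1. Indeed, on $F_t$ we have $c_{t-1}(u)>i\delta+\epsilon$, so before the insertion at most $d$ keys in $T(u)$ are less than or equal to $i\delta+\epsilon$.

Since $0\leq V\leq L$, the number of insertions in the interval for which $F_t$ occurs and $x_t\in J$ is at most $L$ plus the number for which $\theta_{t-1}<x_t\leq\theta_{t-1}+\delta$. Now $F_t$, $\theta_{t-1}$ and the set $J$ in force at operation $t$ are determined by the earlier keys, and $J\subset(0,1)$ on $F_t$. Summing over all intervals and blocks and taking expectations gives
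$$\epsilon\sum_tP(F_t)\leq L^3B_h+\delta m,$$
which is the required bound.
\end{proof}

By \eqref{bad}, the probability that $t$ is $h$-bad is at most $P(F_t)+2/L$. By Lemma \ref{gap} and \eqref{blocks}, the expected number of $h$-bad insertions is thus at most
$$m\min(1,3\chi L^42^{-h})+3m/L.$$
The sum of this over $1\leq h\leq L-2$ is at most $m(\log(3\chi L^4)+5)$. Together with \eqref{excess}, this proves \eqref{ins}.

\subsection{Deletions}

Let $\Pi$ be the random map that assigns to each deletion the time at which the key it removes was inserted. We will bound its Shannon entropy $\Ent(\Pi)$, in bits, from above and from below.

For a deletion $t$, let $G_t$ be the least $h\geq1$ such that $u_h$ is constant on $(\sigma_t,t]$. By Lemma \ref{confine}, the sinking key visits $u_{G_t}(t)$, whose depth is at least $\ell_t-G_t$. Given $G_t$ and $D_t$, there are therefore at most $2^{G_t-(\ell_t-D_t)}$ possibilities for its final position. These final positions and the numbers $U_t$ determine every move of every key, so they determine $\Pi$. Each of $U_t$, $G_t$ and $D_t$ takes at most $L$ values. Hence
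\begin{equation}
\Ent(\Pi)\leq 2m\log L+E\sum_t\big(G_t-(\ell_t-D_t)\big).
\label{code}
\end{equation}
Here and in the rest of this subsection, sums over $t$ run over the deletions.

Let $K_t=n_{t-1}-n_{\sigma_t}$. This is the number of keys present at time $t-1$ that were inserted after time $\sigma_t$. The deleted key is one of them.

\begin{Lemma}\label{entropy}
$\Ent(\Pi)\geq E\sum_t\log K_t-m\log e$.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{entropy}]
Define $k_t$ by saying that deletion $t$ removes the $k_t$th youngest of the keys present. We compare probabilities twice, each time by interchanging the values of two keys.

First condition on the values of $\Pi$ at the deletions before $t$. These determine the insertion times of the keys present at time $t-1$. If the smallest of these keys is interchanged with a younger one, no earlier deletion is affected. So the conditional probability that $k_t=k$ is nonincreasing in $k$, and is therefore at most $1/k$. The chain rule for entropy gives
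$$\Ent(\Pi)\geq E\sum_t\log k_t.$$

Next condition on $\sigma_t=s$ instead. This determines $K_t=K$. Suppose that $k_t=k<K$, and interchange the deleted key $z$ with the $(k+1)$st youngest key present at time $t-1$. Then $z$ arrives earlier, but still after time $s$. The deletions in $(s,t)$ removed keys smaller than $z$, so they are not affected. We still have $\sigma_t=s$, and now $k_t=k+1$. This map is injective and preserves measure, so $P(k_t=k\mid\sigma_t=s)$ is nondecreasing on $\{1,\dots,K\}$. Therefore
$$E\big(\log(K_t/k_t)\mid\sigma_t=s\big)\leq\frac1K\log\frac{K^K}{K!}\leq\log e.$$
The lemma follows from the last two displays.
\end{proof}

\begin{Lemma}\label{height}
$E\sum_tG_t\leq E\sum_t\log K_t+m\big(7+\log(\chi L^2)\big)$.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{height}]
Fix $1\leq h\leq L-2$ and an integer $k\geq1$. Consider a deletion $t$ with $G_t>h$ and $K_t\leq k$, and let $z$ be the key it removes. No key larger than $z$ is deleted in $(\sigma_t,t)$, so $z$ is among the $k$ largest keys inserted in that interval.

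Look at the $h$-block in which $z$ was inserted. If it contains $t$, then all its operations come after time $\sigma_t$, because $G_t>h$. In that case $z$ is among the $k$ largest keys inserted from the start of the block up to $z$. Otherwise the block ends before $t$, and $z$ is among the $k$ largest keys inserted from $z$ to the end of the block.

A given one of $i$ keys is among the $k$ largest of them with probability at most $k/i$. So a block of length $b$ contains on average at most $2k(1+\ln b)$ keys of these two kinds. Since $1+\ln b\leq h+b2^{-h}$, \eqref{blocks} gives
\begin{equation}
E\,\#\{t:G_t>h,\ K_t\leq k\}\leq2k(hB_h+m2^{-h})\leq6kL\chi m2^{-h}.
\label{records}
\end{equation}
Put $A=\chi L^2$. There are at most $\log(AK_t)$ values of $h\geq1$ with $2^h<AK_t$. Thus
$$G_t\leq1+\log(AK_t)+\#\{h:1\leq h<G_t,\ K_t\leq2^h/A\}.$$
By \eqref{records} with $k=\lfloor2^h/A\rfloor$, the sum over $t$ of the last term has mean at most $6L^2\chi m/A=6m$.
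\end{proof}

Combining \eqref{code} with Lemmas \ref{entropy} and \ref{height}, we get
$$E\sum_t(\ell_t-D_t)\leq m\big(7+\log e+\log(\chi L^4)\big).$$
This proves \eqref{del}, and Theorem 1 with it.

\subsection{A schedule with large $\chi$}

Let $k\geq3$ and $N=2^{4k}-1-k$. Make $N$ insertions, and then repeat many times a cycle of $2k$ insertions followed by $2k$ deletions. After each cycle the heap holds the $N$ largest keys seen so far. In a late cycle, therefore, all the new keys are smaller than all the old ones with probability close to 1. Condition on this event.

The first $k$ insertions of the cycle take place in the right subtree of the root, and the last $k$ in the left subtree. Only one of the first $k$ keys can ever be at the root or in the left subtree during the last $k$ insertions. Let $t$ be one of these last insertions, and let $Y$ be the number of the first $k$ keys that are smaller than $x_t$. Then $j_t\leq R_t-Y+1$ and $R_t<\ell_t$, while $EY=k/2$. So the quantity in \eqref{excess} has mean at least $k/2-1$ for a quarter of the operations in the cycle. The sum in \eqref{ins} is then of order $mL$.

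\section{Proof of Theorem 2}

Lemma \ref{confine}, \eqref{excess} and \eqref{bad} are deterministic, and they still hold, since deletions from the empty heap occur only in blocks with $u=1$. Conditioning on the type of operation $t$ does not affect the process up to time $t-1$. Below, $t$ is large, and $c$ and $C$ denote positive constants that depend only on $p$.

We need two standard properties of the reflected simple random walk $n_r$. First,
\begin{equation}
E\,|\log(1+n_{t-1})-\lambda_t|\leq C.
\label{size}
\end{equation}
Second, for $t/2\leq r<t$ and all $a$ and $h$,
\begin{equation}
P(n_r\equiv a \bmod 2^h)\leq C(2^{-h}+t^{-1/2}).
\label{mod}
\end{equation}
For $p=1/2$ these hold because $n_r$ is distributed as the maximum of a symmetric walk. Its mass function is nonincreasing and at most $Cr^{-1/2}$, and its mean is at most $Cr^{1/2}$. For $p>1/2$, outside an event of exponentially small probability, $n_s\geq cs$ for all $s\in[r/2,r]$. The second half of the walk is then not reflected, and \eqref{mod} follows from the unimodality of the binomial distribution.

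Let $W_{s,r}(x)$ be the number of insertions in $(s,r]$ of keys that are at most $x$, minus the number of deletions in $(s,r]$. It is a sum of i.i.d. steps in $\{-1,0,1\}$ with mean $p(x-f)$, and
$$Q_r(x)=\max_{0\leq s\leq r}W_{s,r}(x).$$
So $Q_r(x)$ is distributed as the maximum over the first $r$ steps of a random walk. For $x<f$, the maximum $M(x)$ of this walk over all time satisfies
\begin{equation}
P(M(x)\geq k)=(x/f)^k.
\label{max}
\end{equation}

\subsection{The error terms}

Put $w_h=\lceil2^{h/4}\rceil$. Call time $r$ \emph{$h$-safe} if $n_r$ is at distance more than $w_h+1$ from every multiple of $2^h$. In that case the sizes $n_s$ for $r-w_h\leq s\leq r$, and the positions $a_s$ for $r-w_h<s\leq r+1$, all have the same quotient on division by $2^h$. By \eqref{mod},
\begin{equation}
P(r\text{ is not $h$-safe})\leq C2^{-h/4}\quad\text{for }t/2\leq r<t\text{ and }h\leq\log t.
\label{safe}
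\end{equation}

Fix $h\leq\log t$ and put $\epsilon=2^{-h/16}$. We will show that
\begin{equation}
\begin{split}
P(\ell_t-D_t>h\mid t\text{ is a deletion})&\leq C\epsilon,\\
P(t\text{ is $h$-bad}\mid t\text{ is an insertion})&\leq C\epsilon.
\end{split}
\label{tails}
\end{equation}
By adjusting $C$, we may assume that $h$ is larger than any given constant. Hoeffding's inequality shows that the probability that a walk with steps in $\{-1,0,1\}$ and drift $-p\epsilon$ is positive at some time after $w_h$ is at most
\begin{equation}
\sum_{j>w_h}e^{-c\epsilon^2j}\leq C\epsilon.
\label{hoeff}
\end{equation}
If $Q_s(f-\epsilon)>0$ for all $s\in[t-1-w_h,t-1]$, then $W_{s,t-1}(f-\epsilon)>0$ for some $s<t-1-w_h$. By \eqref{safe} and \eqref{hoeff}, in the $h$-block of $t$ we therefore have
\begin{equation}
P(\theta_{t-1}\leq f-\epsilon)\leq C\epsilon.
\label{theta}
\end{equation}
Also, by \eqref{max} and \eqref{hoeff},
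$$P(\mu_{t-1}>f-\epsilon)=P(Q_{t-1}(f-\epsilon)=0)\leq C\epsilon.$$
So, with probability at least $1-C\epsilon$, a deletion at time $t$ removes a low key. Lemma \ref{confine} then gives $\ell_t-D_t\leq h$. This proves the first part of \eqref{tails}.

For the second part, let $A(g,r)$ be the event that $n_r\geq2^g$ and that the key at position $\lfloor n_r/2^g\rfloor$ at time $r$ is larger than $f+\epsilon$.

\begin{Lemma}\label{above}
$P(A(h,t-1))\leq C\epsilon$.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{above}]
There is nothing to prove if $f+\epsilon\geq1$. Otherwise call a key \emph{small} if it is at most $f+\epsilon$. Take $h\leq g\leq\log t$ and $t/2\leq r<t$. Suppose that $A(g,r)$ occurs and that $r$ is $g$-safe. Let $u=\lfloor n_r/2^g\rfloor$, and let $d$ be its depth.

During $(r-w_g,r]$, each insertion of a small key adds 1 to the number of small keys in $T(u)$. Each deletion subtracts at most 1, because if the sinking key leaves $T(u)$ then a smaller key enters it. At time $r$ there are at most $d$ small keys in $T(u)$. If $W_{r-w_g,r}(f+\epsilon)\geq g$, there were thus at most $d-g$ of them at time $r-w_g$. Then $d\geq g$, and the key $g$ levels above $u$ was not small at that time. That is, $A(2g,r-w_g)$ occurs.

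The mean of $W_{r-w_g,r}(f+\epsilon)$ is $p\epsilon w_g\geq2g$, and $\epsilon^2w_g\geq2^{g/8}$. So Hoeffding's inequality and \eqref{safe} give
$$P(A(g,r))\leq P(A(2g,r-w_g))+C2^{-g/4}.$$
Start from $(g,r)=(h,t-1)$ and iterate until $g>\log t$, at which point the event is empty. The times stay above $t/2$, since $w_g\leq t^{1/4}+1$ at each step. The errors add up to at most $C2^{-h/4}$.
\end{proof}

Suppose that $t-1$ is $h$-safe, that $\theta_{t-1}>f-\epsilon$, and that $A(h,t-1)$ does not occur. By \eqref{bad}, an insertion at time $t$ can then be $h$-bad only if $|x_t-f|<\epsilon$. Together with \eqref{safe}, \eqref{theta} and Lemma \ref{above}, this proves the second part of \eqref{tails}.

Since $\ell_t\leq\log t$, we may sum \eqref{tails} over $h\leq\log t$ and use \eqref{excess}. Conditionally on the type of operation $t$, we get
\begin{equation}
ED_t=E\ell_t+O(1)\quad\text{and}\quad EU_t=E(\ell_t-R_t)^++O(1).
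\label{reduce}
\end{equation}

\subsection{The main terms}

The statement about deletions follows from \eqref{size} and \eqref{reduce}. For insertions, put $\lambda=\lfloor\lambda_t\rfloor$. By \eqref{size}, replacing $\ell_t$ with $\lambda$ in \eqref{reduce} costs $O(1)$, and
$$E(\lambda-R_t)^+=\int_0^1\sum_{k=1}^{\lambda}P(Q_{t-1}(x)<k)\,dx.$$
The values of $x$ with $|x-f|\leq1/\lambda$ contribute at most 2. For the other values, Hoeffding's inequality and \eqref{max} give, uniformly in $k\leq\lambda$,
$$P(Q_{t-1}(x)<k)=\begin{cases}1-(x/f)^k+O(1/t)&\text{if }x<f-1/\lambda,\\ O(1/t)&\text{if }x>f+1/\lambda.\end{cases}$$
Hence
$$E(\lambda-R_t)^+=\sum_{k=1}^{\lambda}\Big(f-\frac f{k+1}\Big)+O(1)=f\lambda-f\ln\lambda+O(1).$$
Since $\ln\lambda=\ln\ln t+O(1)$, Theorem 2 follows.

\bigskip
\begin{center}
{\bf {\Large References}}
\end{center}

\mn B. Bollob\'as, T. I. Fenner and A. M. Frieze (1996) On the best case of heapsort. Journal of Algorithms 20, 205-217.

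\mn B. Bollob\'as and I. Simon (1985) Repeated random insertion into a priority queue. Journal of Algorithms 6, 466-477.

\mn E.-E. Doberkat (1982) Deleting the root of a heap. Acta Informatica 17, 245-265.

\mn H. Guiol, F. P. Machado and R. B. Schinazi (2011) A stochastic model of evolution. Markov Processes and Related Fields 17, 253-258.

\mn R. Hayward and C. McDiarmid (1991) Average case analysis of heap building by repeated insertion. Journal of Algorithms 12, 126-153.

\mn T. M. Liggett and R. B. Schinazi (2009) A stochastic model for phylogenetic trees. Journal of Applied Probability 46, 601-607.

\mn T. Porter and I. Simon (1975) Random insertion into a priority queue structure. IEEE Transactions on Software Engineering 1, 292-298.

\mn R. Schaffer and R. Sedgewick (1993) The analysis of heapsort. Journal of Algorithms 15, 76-100.

\mn I. Wegener (1993) Bottom-up-heapsort, a new variant of heapsort beating, on an average, quicksort (if $n$ is not very small). Theoretical Computer Science 118, 81-98.

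\mn J. W. J. Williams (1964) Algorithm 232: Heapsort. Communications of the ACM 7, 347-348.

\end{document}
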